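# Optimal Initial Distributions for Quantum Generative Adversarial Networks with Label Replacement

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum expectation estimation needs a circuit that loads a probability distribution, and quantum generative adversarial networks (qGANs) are one way to find a shallow one. Sano, Koga, Abe and Nakagawa proposed to initialize a qGAN with single-qubit rotations followed by *label replacement*, a classical permutation of the measurement outcomes. They tested this on three qubits and three targets, and left open what happens for more qubits, other targets and more parameters.

In this study, we determine how accurately label replacement can load an arbitrary distribution on $n$ qubits. With single-qubit gates only, the optimal worst-case relative entropy is $n\log_2(5/4)$ up to one bit, whereas the earlier fitting rule can give $\Omega(n^2)$. At two-qubit depth $d\le\frac12\log_2 n$ it decreases exponentially in $d$. For every depth from $C\log n$ to any fixed polynomial in $n$, it is $\Theta((d\log n)^{-2})$. In particular, every distribution can be loaded up to label replacement with $O(n)$ gates, depth $O(\log n)$, no ancillas and vanishing error.

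Our lower bounds hold for all choices of weights, so they also apply to trained generators.

## 1 Introduction

Quantum amplitude estimation reduces the cost of Monte Carlo integration quadratically, which makes it attractive in fields such as finance [1]. It requires a circuit that loads the underlying distribution. The Grover–Rudolph construction [2] uses exponentially many gates on a general $n$-qubit target. This is unavoidable for exact loading, which takes $\Theta(2^n)$ gates and, without ancillas, depth $\Theta(2^n/n)$ [3].

Zoufal, Lucchi and Woerner [4] therefore trained shallow circuits as qGAN generators, and observed that the outcome depends strongly on the initial distribution. Sano, Koga, Abe and Nakagawa [5] introduced label replacement to improve it. They sort the target, fit one rotation per qubit, and permute the outcomes classically. Their evidence consists of three-qubit simulations, and they give no error bound.

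The closest rigorous result comes from source coding. Painsky, Rosset and Feder [6] studied the approximation of a distribution by a permuted product distribution. They showed that the optimal worst-case relative entropy lies between about $0.3167n$ and $n$. Piecewise constant states have been used for monotone distributions [7], as variational initial states [8], and in rejection sampling [9]. Permutations executed inside the circuit are used for sparse states [10]. To our knowledge, no previous work determines what an entangling circuit can achieve when the permutation is free.

We answer this question. For single-qubit gates, we close the gap in [6] to one bit. We then show that no constant depth avoids a worst-case error linear in $n$. Our main result is an ancilla-free circuit of depth $O(\log n+K)$ and size $O(nK)$ that loads any target with relative entropy $O((K\log n)^{-2})$. We prove matching lower bounds on both depth and size. All results are proved, and we report no simulations.

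The construction borrows three classical ideas: Birgé's geometric partition of monotone densities [11], the adaptive subdivision of Birman and Solomyak [12], and Lupanov's principle of local coding [13].

## 2 Preliminaries

### 2.1 Loading Probability Distributions with Label Replacement

Let $N=2^n$, and let logarithms be to base two. A circuit $\mathcal C$ acts unitarily on exactly $n$ qubits, starting from $|0^n\rangle$. Two-qubit gates may act on any pair. The *size* is the number of two-qubit gates, and the *depth* is the number of layers of disjoint two-qubit gates. Single-qubit gates are not counted, so the initial distribution of [5] has depth $0$.

Let $Q_{\mathcal C}$ be the distribution obtained by measuring all qubits. A label replacement is a bijection $\sigma$ from the $N$ labels of the target $P$ to the $n$-bit strings. As in [5], we use the relative entropy $D(P\|Q)=\sum_iP_i\log(P_i/Q_i)$, and we define

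$$
\operatorname{err}(P,\mathcal C)=\min_\sigma D(P\|Q_{\mathcal C}\circ\sigma),\qquad
R(n,d)=\sup_P\ \inf_{\operatorname{depth}(\mathcal C)\le d}\operatorname{err}(P,\mathcal C).
$$

We define $R_{\rm size}(n,G)$ in the same way for circuits of size at most $G$. Since labels may be permuted, we assume $P_0\ge P_1\ge\dots\ge P_{N-1}$ and call $i$ the *rank*. We write $S(P)$ for Shannon entropy, $h_2$ for binary entropy, and $\|\cdot\|$ for the Euclidean norm.

In expectation estimation, the payoff is evaluated at the replaced label. By Pinsker's inequality, the resulting bias for a payoff in $[0,1]$ is $O(\sqrt{\operatorname{err}})$. As in [5], the cost of $\sigma$ is not charged to the loading circuit.

### 2.2 Known Tools

A *clean* ancilla starts and ends in $|0\rangle$. A *borrowed* qubit starts in an arbitrary state and is restored. Our constructions take both kinds from the $n$ available qubits.

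**(T1)** [3, Theorem 1]. For any $p$-qubit states $|\psi_x\rangle$ indexed by $x\in\{0,1\}^q$, with $q\ge0$, the map $|x\rangle|0^p\rangle\mapsto|x\rangle|\psi_x\rangle$ has a circuit of size $O(2^{p+q})$ and depth $O(p+q+2^{p+q}/(p+q+m))$ with $m$ clean ancillas.

**(T2)** An $m$-controlled NOT has depth $O(\log m)$ with two clean ancillas [14]. It has size $O(m)$ with one borrowed qubit [15].

**(T3)** [16, Theorem 2.7.5]. There is an absolute constant $\kappa$ such that, for every probability measure $\mu$ on $\mathbb R$, the monotone functions into $[0,1]$ are covered by at most $2^{\kappa/\epsilon}$ brackets of $L^2(\mu)$-width $\epsilon$. A bracket is the set of functions lying pointwise between two given functions.

**(T4)** On $m$ qubits, $H^{\otimes m}=VX_1V^\dagger$ for a circuit $V$ of depth $\lceil\log m\rceil$ and size $m-1$. Indeed, a CNOT tree conjugates $X_1$ to $X^{\otimes m}$, and a single-qubit rotation conjugates $X$ to $H$. Thus controlling $H^{\otimes m}$ reduces to controlling one NOT on the first qubit, which we call the *leader*.

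## 3 Method

We give three constructions in order of increasing depth.

### 3.1 Single-Qubit Gates

The first construction uses one angle for all qubits and all targets.

**Proposition 1.** Applying $R_y(2\arctan\frac12)$ to every qubit gives $\operatorname{err}\le n\log(5/4)$ for every $P$.

*Proof.* The output is $Q(x)=(4/5)^n4^{-|x|}$, where $|x|$ is the Hamming weight. Map each rank to its binary expansion, and let $X$ be the resulting random string under $P$.

Given any prefix of $X$, the next bit is $1$ with some probability $p\le1/2$, because $P$ is non-increasing. On this range $h_2(p)\ge2p$. The chain rule therefore gives $S(P)\ge2\,\mathbb E|X|$, and

$$D(P\|Q)=n\log(5/4)+2\,\mathbb E|X|-S(P)\le n\log(5/4).\qquad\square$$

This labeling is the order permutation of [6]. Fitting the marginals, as is done there, can only lower the error.

### 3.2 Independent Blocks

**Proposition 2.** There is a constant $C_0\ge1$ such that, for $4\le b\le n$, a circuit of depth at most $C_0\log b$ gives $\operatorname{err}\le3n/b+b$ for every $P$.

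*Proof.* Form $m=\lfloor n/b\rfloor$ blocks of $b$ qubits, and apply $H$ to the leftover qubits. Each block consists of a flag, $b-3$ body qubits and two spare qubits. In each block:

1. Apply $H$ to the flag.
2. Controlled on the flag, apply $H$ to the whole body.
3. Apply $H$ to the flag unless the body is all zero.
4. Apply $H$ to the spare qubits.

By (T2) and (T4) this takes depth $O(\log b)$, with the spare qubits serving as clean ancillas in step 3. Within a block, the zero string has probability $1/8$, and every string has probability at least $2^{-b-1}$.

For $0\le w\le m$, there are $N_w=2^{n-(m-w)b}$ strings that vanish on the last $m-w$ blocks. Each has probability at least $8^{-m}/N_w$. Given a rank $i$, choose the least $w$ with $N_w\ge i+1$. Then $N_w\le2^b(i+1)$.

Since $P_i\le1/(i+1)$, the output probability of rank $i$ is at least $8^{-m}2^{-b}P_i$. Matching equal ranks gives $D\le3m+b$. $\square$

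### 3.3 Approximating the Sorted Distribution

The rest of this section proves our main upper bound.

**Proposition 3.** Fix $A\ge1$. For all sufficiently large $n$, every integer $1\le K\le n^A$ and every $P$, there is a circuit of size $O(nK)$ and depth $O(\log n+K)$ with

$$\operatorname{err}=O\big((K\log n)^{-2}\big).$$

The implied constants depend only on $A$.

We cut the ranks into $O(nK)$ intervals on which $\sqrt P$ varies little. We then describe the shape of $\sqrt P$ on each interval by $O(\log n)$ bits, which gains a factor $\log n$ in accuracy. Label replacement lets us place the intervals wherever it is cheapest.

Set

$$
\delta=\frac1{K\log n},\qquad a=\lceil2\log(n/\delta)\rceil,\qquad \eta=2^{-a},\qquad f(i)=\sqrt{P_i+\eta/N}.
$$

Then $a=O(\log n)$ and $\eta\le\delta^2/n^2$. The function $f$ is positive and non-increasing, with $\|f\|^2\le2$ and $\|f-\sqrt P\|^2\le\eta$.

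A *dyadic interval* is a set of ranks $\{q2^\ell,\dots,(q+1)2^\ell-1\}$. The *drop* $\Delta_I$ of an interval $I$ is the first value of $f$ on $I$ minus the last.

**Lemma 4.** The ranks can be partitioned into $O(nK)$ dyadic intervals such that $\sum_I|I|\Delta_I^2=O(K^{-2})$ and the last $\eta N$ ranks form a union of intervals.

*Proof.* Start with $\{0\}$ and the blocks $[2^m,2^{m+1})$ for $0\le m<n$. Let $\tau=1/(nK^3)$, and halve intervals as long as $|I|\Delta_I^2>\tau$.

Put $b_m=2^mf(2^m)^2$. By monotonicity, $b_m$ is at most twice the sum of $f^2$ over the preceding initial interval. Hence $\sum_mb_m\le4$.

Consider the intervals of length $2^{m-i}$ in block $m$ that get halved. They are disjoint, each has drop greater than $(\tau2^{i-m})^{1/2}$, and their drops sum to at most $f(2^m)$. Their number is therefore at most

$$\min\{2^i,\ (b_m/\tau)^{1/2}2^{-i/2}\}.$$

Summing the two geometric series over $i$ gives $O((b_m/\tau)^{1/3})$. By Hölder's inequality, the total over $m$ is $O(n^{2/3}\tau^{-1/3})=O(nK)$.

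Finally, halve the last interval until its length is at most $\eta N$. This adds at most $n$ intervals. Since dyadic intervals are nested or disjoint, the last $\eta N$ ranks are now a union of intervals. Every interval satisfies $|I|\Delta_I^2\le\tau$, so the sum is $O(nK\tau)=O(K^{-2})$. $\square$

Call the last $\eta N$ ranks *discarded* and the others *kept*. The discarded ranks have $P$-mass at most $\eta$. Number the kept intervals $I_0,\dots,I_{s-1}$ in order of non-increasing length, so that $s=O(nK)$. Write $\Delta_t$ for the drop of $I_t$ and $M_t$ for the first value of $f$ on it.

Let $L=\lfloor(\log n)/(2\kappa)\rfloor$ and $h=\lceil2\log L\rceil$. For each $h'\le h$, apply (T3) with $\epsilon=1/L$ to the uniform measure on $2^{h'}$ points. The upper ends of the brackets, truncated to $[0,1]$, form a *dictionary* of at most $\sqrt n$ functions. Every non-increasing function into $[0,1]$ lies below some entry, at mean squared distance at most $L^{-2}$.

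Put $h_t=\min\{h,\log|I_t|\}$ and $j_t=\log|I_t|-h_t$. Cut $I_t$ into $2^{h_t}$ consecutive *cells* of $2^{j_t}$ ranks, indexed by $u$. Let $\rho_t$ be the smallest element of $\{1,\frac12,\dots,2^{-a}\}$ that is at least $\Delta_t/M_t$.

The first value of $f$ on cell $u$ can then be written as $M_t(1-\rho_t+\rho_t\varphi_t(u))$, where $\varphi_t$ is non-increasing with values in $[0,1]$. Choose a dictionary entry $\hat\varphi_t\ge\varphi_t$ as above, and define

$$
g(i)=M_t\big(1-\rho_t+\rho_t\hat\varphi_t(u)\big)\quad\text{for $i$ in cell $u$ of $I_t$}.
$$

Set $g=0$ on discarded ranks, and let $\gamma=g/\|g\|$.

**Lemma 5.** We have $\|\gamma-\sqrt P\|=O(\delta)$, and $\gamma(i)^2\ge(P_i+\eta/N)/2$ on kept ranks.

*Proof.* By construction, $g\ge f$ on kept ranks. There are two sources of error on $I_t$.

The first is replacing $f$ by its first value on each cell. This costs nothing if $j_t=0$. Otherwise $h_t=h$, and the drops of the cells sum to at most $\Delta_t$. The squared error is then at most $2^{j_t}\Delta_t^2\le|I_t|\Delta_t^2/L^2$.

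The second is replacing $\varphi_t$ by $\hat\varphi_t$. Since $\rho_tM_t\le2\Delta_t+\eta M_t$, the squared error is at most $|I_t|(8\Delta_t^2+2\eta^2M_t^2)/L^2$.

Also $M_t\le\Delta_t+f(i)$ for all $i\in I_t$, so $\sum_t|I_t|M_t^2=O(1)$. Lemma 4 now gives

$$\sum_{i\text{ kept}}(g(i)-f(i))^2=O(K^{-2}L^{-2}+\eta^2)=O(\delta^2).$$

The difference $f-\sqrt P$ and the discarded part of $\sqrt P$ each have norm at most $\sqrt\eta\le\delta$. Thus $\|g-\sqrt P\|=O(\delta)$ and $\|g\|=1+O(\delta)$. In particular $\|g\|^2\le2$ for large $n$, and both claims follow. $\square$

Call $(h_t,\rho_t,\hat\varphi_t)$ the *type* of $t$. There are at most $(h+1)(a+1)\sqrt n$ types. Let $\gamma_{t,u}$ be the value of $\gamma$ on cell $u$ of $I_t$. The normalized $h$-qubit state

$$|\chi_t\rangle\propto\sum_{u<2^{h_t}}\gamma_{t,u}|u\rangle$$

depends only on the type.

### 3.4 Table Lookup

We need to read $O(\log n)$ bits per interval while spending only $O(1)$ gates per interval.

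Call a Boolean circuit *light* if it has bounded fan-in and fan-out, size $O(n^{4/5})$ and depth $O(\log n)$. Its output can be XORed into a register with the same order of size and depth. To do so, compute each gate into a clean ancilla, copy the output, and uncompute.

**Lemma 6.** Let $s\le n^{O(1)}$, and let $T$ be a table of $s$ words of $O(\log n)$ bits. With $n/2$ clean ancillas, the map $|t\rangle|y\rangle\mapsto|t\rangle|y\oplus T(t)\rangle$, for $t<s$, has size $O(n+s)$ and depth $O(\log n+s/n)$.

*Proof.* Let $W=2^{\lfloor(\log n)/4\rfloor}$. After cutting the words into $O(1)$ parts, we may assume $T(t)\in\{0,\dots,W-1\}$. Write $t=xW^2+x'$, with row $x$ and column $x'<W^2$. Process the rows in batches of $W^3$. Consider a batch containing $E\le W^5$ entries.

A light circuit computes the indicators $e_x=[\lfloor t/W^2\rfloor=x]$ for the rows in the batch. We next compute the $W^3$ bits

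$$o_{x',v}=\bigoplus_{x:\ T(xW^2+x')=v}e_x,$$

where $x$ ranges over the batch. This linear map is a bipartite graph with $E$ edges and at most $2W^3$ vertices.

Let $J=\lceil16E/n\rceil$. Split each vertex into as few copies as possible so that each copy has at most $J$ edges. There are at most $2E/J+2W^3\le n/8+o(n)$ copies, and we give each a qubit.

Distribute the inputs to their copies by CNOT trees. By König's edge-coloring theorem, the CNOTs along the edges fit in $J$ layers. Add the copies of each output by another CNOT tree.

A light circuit now XORs $\bigoplus_{x',v}[t\bmod W^2=x']\,o_{x',v}\,v$ into $y$. This value is $T(t)$ if $t$ lies in the batch, and zero otherwise. Then uncompute all work qubits.

The batch has size $O(E+n^{4/5})$ and depth $O(\log n+E/n)$. There are at most $1+s/W^5$ batches, and $W^5\ge n^{5/4}/32$. Summing over batches proves the lemma. $\square$

### 3.5 The Circuit

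Divide the qubits into an *index register* of

$$r=a+\lceil\log n\rceil+\lceil\log s\rceil+h=O(\log n)$$

qubits and a *data register* of $k=n-r$ qubits. The data register supplies all work registers and clean ancillas until step 5 below.

Let $B=\lceil\log(k+1)\rceil\le\lceil\log n\rceil$. Split the data register into $B$ groups of sizes $1,2,\dots,2^{B-2}$ and $k+1-2^{B-1}$. Every integer from $0$ to $k$ is the total size of some set of groups.

Call $t$ *long* if $j_t\ge k$, and *short* otherwise. The long intervals come first in our numbering. We assign index values $z$ as follows.

* For short $t$, let $y_t\in\{0,1\}^{\lceil\log n\rceil}$ mark a set of groups of total size $k-j_t$. Put $v=0$, and let $z$ be the concatenation $(1^a,y_t,t,u)$.
* For long $t$, put $y_t=0$. For $0\le v<2^{j_t-k}$, let
$$z=2^{-k}\sum_{t'<t}|I_{t'}|+u\,2^{j_t-k}+v.$$

The long intervals contain at most $(1-\eta)N$ ranks. Their index values are therefore below $2^r-2^{r-a}$, so they do not begin with $1^a$. Hence $(t,y_t,u,v)\mapsto z$ is injective.

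This map and its inverse are computed by light circuits. For short $t$, the fields are simply copied. The long $t$ fall into at most $r+1$ consecutive runs with constant $j_t$, and within a run $z$ is affine in $(t,u,v)$ with power-of-two coefficients. In either direction, we find the run by parallel comparisons with $O(r)$ constants and then add, subtract and shift $O(r)$-bit integers. This takes size $r^{O(1)}$ and depth $(\log r)^{O(1)}$.

> **Algorithm 1: Fitting an Arbitrary Probability Distribution**
>
> **Input:** the intervals, types and vector $\gamma$ of Section 3.3.
> **Output:** an $n$-qubit state.
>
> 1. Prepare $\sum_t\sqrt{w_t}\,|t\rangle$, where $w_t=\sum_{i\in I_t}\gamma(i)^2$.
> 2. Look up $y_t$ and the type of $t$. Controlled on the type, prepare $|\chi_t\rangle$. Erase the type by a second lookup.
> 3. For long $t$, prepare a uniform superposition over $v<2^{j_t-k}$.
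> 4. Write $z$ into the index register. Use the inverse map to erase $(t,y_t,u,v)$.
> 5. Apply $H$ to every data qubit. If $z$ begins with $1^a$, apply $H$ again to each group marked in its $y$ field.
> 6. Apply $(I+\mathrm i\zeta X)/\sqrt{1+\zeta^2}$ to every qubit, where $\zeta=2^{-2n}$.

*Proof of Proposition 3.* We check the cost, the state and the error.

**Cost.** Step 1 has size $O(s)$ and depth $O(\log n+s/n)$ by (T1). The lookups in step 2 have size $O(n+s)$ and the same depth, by Lemma 6. The controlled preparation in step 2 has size $\sqrt n\,(\log n)^{O(1)}$ and depth $O(\log n)$, again by (T1).

In step 3, a light circuit computes from $t$ which bits of $v$ are needed. These control Hadamard gates and are then uncomputed. Step 4 uses two light circuits.

Step 5 has no clean ancillas. Let $c$ be the AND of the first $a$ index bits. By (T4), applied to all groups in parallel, it suffices to flip the leader of group $\beta$ exactly when $c\,y_\beta=1$. Borrow a data qubit $e$ that is not a leader, and perform the following twice:

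* For each $\beta$, apply a Toffoli gate from $e$ and $y_\beta$ to leader $\beta$.
* XOR $c$ into $e$, using (T2) with another borrowed qubit.

This restores $e$ and flips leader $\beta$ by $ey_\beta\oplus(e\oplus c)y_\beta=c\,y_\beta$. It uses $O(B+a)=O(\log n)$ gates. Including the CNOT trees, step 5 has size $O(n)$ and depth $O(\log n)$.

The total size is $O(nK)$ and the total depth is $O(\log n+K)$.

**State.** After step 2, the pair $(t,u)$ has amplitude $2^{j_t/2}\gamma_{t,u}$. Steps 3–5 spread it uniformly over exactly $2^{j_t}$ strings. For long $t$, these consist of $2^{j_t-k}$ index values with all $2^k$ data values. For short $t$, they consist of one index value with $2^{j_t}$ data values.

Different cells receive disjoint sets of strings. The state $\psi$ after step 5 is therefore a rearrangement of $\gamma$. We take this rearrangement as $\sigma$, matching discarded ranks to the strings of amplitude zero.

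**Error.** Step 6 serves only to make every probability positive. The final amplitude of a string $x$ is

$$(1+\zeta^2)^{-n/2}\sum_{x'}(\mathrm i\zeta)^{|x\oplus x'|}\psi(x').$$

By Lemma 5, every nonzero $\psi(x')$ is at least $2^{-n}$ for large $n$. Let $m$ be the Hamming distance from $x$ to the support of $\psi$. The terms at distance $m$ have a common phase, and their total modulus is at least $\zeta^m2^{-n}$. All other terms together have modulus at most $\zeta^{m+1}2^{n/2}$, which is smaller by a factor $2^{-n/2}$.

The relabeled output $Q$ therefore satisfies

$$Q_i\ge\gamma(i)^2/2,\qquad Q_i\ge2^{-O(n^2)},\qquad\|\sqrt Q-\gamma\|\le n\zeta.$$

The last inequality holds because each gate of step 6 is within $\zeta$ of the identity.

By Lemma 5, $P_i\le4Q_i$ on kept ranks. For $0\le x\le4$ we have $x\ln x-x+1\le(x-1)^2\le9(\sqrt x-1)^2$. Hence

$$
\begin{aligned}
(\ln2)\,D(P\|Q)&=\sum_i\Big(P_i\ln\frac{P_i}{Q_i}-P_i+Q_i\Big)\\
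&\le9\|\sqrt P-\sqrt Q\|^2+\sum_{i\text{ discarded}}\Big(P_i\ln\frac1{Q_i}+Q_i\Big)\\
&=O(\delta^2)+O(\eta n^2)+O(n^2\zeta^2)=O(\delta^2).\qquad\square
\end{aligned}
$$

## 4 Performance Analysis

### 4.1 Hard Target Distributions

For shallow circuits we use the target

$$P^*=\tfrac35\mathbf 1_{x_0}+\tfrac25U,$$

where $\mathbf 1_{x_0}$ is a point mass and $U$ is uniform. The same kind of mixture, with different weights, appears in [6]. Label replacement only moves $x_0$, and $S(P^*)\le1+2n/5$.

**Proposition 7.**

1. Every circuit of depth $0$ has $\operatorname{err}(P^*,\mathcal C)\ge n\log(5/4)-1$.
2. Every circuit of depth $d$ has $\operatorname{err}(P^*,\mathcal C)\ge n4^{-d}/6-1$.
3. The fitting rule of [5] has error at least $(n^2-3n)/10-1$ on $P^*$.

*Proof.* (1) Under $P^*$, each bit differs from $x_0$ with probability $1/5$. The cross entropy with any product distribution is therefore at least $nh_2(1/5)$. Subtract $S(P^*)$ and use $h_2(1/5)-2/5=\log(5/4)$.

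(2) We use the coloring argument of Janson [17]. Related bounds for shallow circuits appear in [18, 19].

Each output bit has a backward light cone of at most $2^d$ inputs, and each input lies in at most $2^d$ cones. The outputs can thus be colored with $4^d$ colors so that cones of one color are disjoint. Bits of one color are then mutually independent.

Let $Y$ be the Hamming distance from $x_0$, and let $\mu$ be its mean under $Q=Q_{\mathcal C}$. Hölder's inequality over the colors and Hoeffding's lemma give

$$\ln\mathbb E_Qe^{\lambda(Y-\mu)}\le4^dn\lambda^2/8\qquad(\lambda\in\mathbb R).$$

For every distribution $\nu$, the variational inequality gives $(\ln2)D(\nu\|Q)\ge\lambda(\mathbb E_\nu Y-\mu)-4^dn\lambda^2/8$. Optimizing over $\lambda$ yields

$$D(\nu\|Q)\ge\frac{2(\mathbb E_\nu Y-\mu)^2}{4^dn\ln2}.$$

The bound on $S(P^*)$ gives $D(P^*\|Q)\ge\frac35D(\mathbf 1_{x_0}\|Q)+\frac25D(U\|Q)-1$. Since $\frac35\mu^2+\frac25(n/2-\mu)^2\ge3n^2/50$, we obtain

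$$D(P^*\|Q)\ge\frac{3n}{25\cdot4^d\ln2}-1\ge\frac{n}{6\cdot4^d}-1.$$

(3) As described in Section 3 of [5], qubit $i$ reads $0$ with probability $u_i/u_{i-1}$, where $u_i$ is the mass of the $N/2^i$ most probable labels. For $P^*$ we have $u_i=\frac35+\frac252^{-i}$, so qubit $i$ reads $1$ with probability at most $2^{-i}$. The uniform component alone then contributes at least $\frac25\cdot\frac12\sum_{i=1}^ni$ to the cross entropy. Subtract $S(P^*)$. $\square$

For larger circuits we use a counting argument in the manner of Knill [20], applied to sorted distributions.

**Proposition 8.** Fix $A\ge1$. For large $n$ and $n\le G\le n^{A+1}$, there is a target $P$ such that every circuit of size at most $G$ and every $\sigma$ satisfy

$$\|P-Q_{\mathcal C}\circ\sigma\|_1=\Omega\Big(\frac n{G\log n}\Big).$$

*Proof.* Let $\Lambda\ge1$ be a constant to be chosen, and let $q$ be the least power of two that is at least $\Lambda G(\log n)/n$. Put $m_0=\lfloor n/2\rfloor$. For large $n$, we have $q\le n^{A+1}\le2^{m_0}$.

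*A family of separated targets.* For $m_0\le m<n$, cut $[2^m,2^{m+1})$ into $q$ equal parts, numbered $b=0,\dots,q-1$. Given bits $x_{m,b}$, assign to each rank in part $b$ the probability

$$\frac{2^{-m}}{4n}\Big(1-\frac{b+x_{m,b}}{2q}\Big).$$

Assign $2^{-m_0}/(4n)$ to each rank from $1$ to $2^{m_0}-1$. These ranks together have mass at most $1/4$, and rank $0$ receives the rest. The resulting distribution $P^x$ is non-increasing.

There are $M\ge nq/2$ bits. Each bit in which $x$ and $x'$ differ contributes $1/(8nq^2)$ to $\|P^x-P^{x'}\|_1$. By Hoeffding's inequality, a Hamming ball of radius $M/4$ contains at most a fraction $e^{-M/8}$ of all strings. A greedy choice therefore gives at least $e^{nq/16}$ targets at pairwise $\ell_1$ distance at least $1/(64q)$.

*A net of circuits.* After absorbing single-qubit gates, a circuit has at most $G+n\le2G$ gates, each in one of at most $n^2$ positions. Round each gate to a $\xi$-net in operator norm, with $\xi=1/(2048Gq)$. Such a net has $\xi^{-O(1)}$ elements.

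Rounding changes the state by at most $2G\xi$, and so changes the output distribution by at most $4G\xi=1/(512q)$ in $\ell_1$. There are at most $e^{C'G\log n}$ rounded circuits, where $C'$ depends only on $A$.

*Comparison.* Choose $\Lambda>16C'$, so that there are more targets than rounded circuits. Suppose every target were within $1/(256q)$ of some relabeled output. Two targets would then share a rounded circuit.

Sorting two vectors does not increase their $\ell_1$ distance. Both targets would thus be within $3/(512q)$ of the sorted output of that circuit. Their distance would be at most $3/(256q)<1/(64q)$, a contradiction. $\square$

### 4.2 Result

**Theorem 9.** The following hold, where $c>0$ is an absolute constant.

**(a)** For every $n$,
$$n\log(5/4)-1\le R(n,0)\le n\log(5/4).$$

**(b)** For $0\le d\le\frac12\log n$,
$$n4^{-d}/6-1\le R(n,d)\le8n\,2^{-cd}.$$

**(c)** For every $A\ge2$ there is a constant $C$ such that, for all sufficiently large $n$,
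$$R(n,d)=\Theta\Big(\frac1{(d\log n)^2}\Big)\qquad\text{for }C\log n\le d\le n^A,$$
$$R_{\rm size}(n,G)=\Theta\Big(\frac{n^2}{(G\log n)^2}\Big)\qquad\text{for }Cn\le G\le n^A.$$

The implied constants depend only on $A$.

*Proof.* Part (a) is Proposition 1 together with Proposition 7(1).

The lower bound in (b) is Proposition 7(2). For the upper bound, put $c=1/C_0$ and $b=\lfloor2^{cd}\rfloor\le\sqrt n$. If $b\ge4$, Proposition 2 gives $R\le4n/b\le8n2^{-cd}$. Otherwise the uniform distribution gives $R\le n$, which suffices.

For (c), let $C_1\ge1$ bound the size and depth constants in Proposition 3, and put $C=2C_1$. The upper bounds follow with $K=\lfloor d/(2C_1)\rfloor$ and $K=\lfloor G/(C_1n)\rfloor$, respectively. The lower bounds follow from Proposition 8 and Pinsker's inequality, since a circuit of depth $d$ has size at most $nd$. $\square$

Table 1 compares these bounds with previous methods.

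**Table 1.** Worst-case relative entropy after label replacement.

| Method | Depth | Relative entropy |
|---|---|---|
| Fitting rule of [5] | $0$ | $\Omega(n^2)$ |
| Best product distribution, as bounded in [6] | $0$ | between about $0.3167n$ and $n$ |
| Proposition 1 | $0$ | $n\log(5/4)\approx0.3219n$, optimal within one bit |
| Algorithm 1, $K=1$, with $O(n)$ gates | $O(\log n)$ | $O(\log^{-2}n)$ |
| Algorithm 1, general $K$ | $C\log n\le d\le n^A$ | $\Theta((d\log n)^{-2})$, optimal |
| Exact loading [3] | $\Theta(2^n/n)$ | $0$ |

Logarithmic depth is thus necessary and sufficient for vanishing worst-case error. Because Proposition 8 is stated in $\ell_1$, it also settles the accuracy of expectation estimation. In the depth range of (c), the optimal worst-case bias over targets and payoffs in $[0,1]$ is $\Theta(1/(d\log n))$.

### 4.3 Relationship with Initial Weight

It was observed in [5] that an initial layer of $R_y$ gates can be absorbed into the weights of the generator. This applies to Proposition 1, whose circuit amounts to starting every first-layer weight at $2\arctan\frac12$.

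Algorithm 1 can also serve as the initial circuit of the generator in [4, 5]. When the trainable weights are zero, the remaining gates are $CZ$ gates, which do not change the measured distribution. Training therefore starts with the error bound of Proposition 3.

Our lower bounds apply to the whole generator. With a single-qubit initial circuit and $\ell$ repetitions of the $CZ$ ring of [4], its depth is at most $3\ell$. Its error on $P^*$ is then at least $n4^{-3\ell}/6-1$, whatever the training achieves. In the range of Theorem 9(c), no trained generator of comparable size or depth improves on the worst-case error of Algorithm 1 by more than a constant factor.

## 5 Conclusion

We determined the worst-case accuracy of label replacement within one bit for single-qubit gates, and within a constant factor from logarithmic to polynomial depth. Every distribution on $n$ qubits can be loaded, up to a permutation of labels, with linear size, logarithmic depth, no ancillas and vanishing relative entropy.

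The results have three limitations. First, they assume arbitrary single-qubit gates and all-to-all connectivity, and Algorithm 1 is an asymptotic construction whose constants we have not optimized. Second, the label map of an unstructured target may need an exponentially large table, as in [5]. If the payoff is evaluated coherently, the cost of composing it with that map must be counted separately. Third, we bound the initial error and the best attainable error, but we do not analyze the speed of training.

It remains to find the exact exponent in Theorem 9(b), to describe the transition between depths $\frac12\log n$ and $C\log n$, and to treat restricted connectivity.
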